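\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bK{{\mathbb K}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

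\title{A short proof of algebraicity for cores of tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chirvasitu, Hudson and Upadhyay showed that for an $\Omega$-algebraic modular representation $M$ of a finite group, the generating function for the dimensions of the non-projective parts of $M^{\otimes n}$ is algebraic, and that it is rational for $\Omega^{\pm}$-algebraic $M$. We give a short proof of both statements. Rationality is one application of the Cayley--Hamilton theorem. For algebraicity, we show that the series is killed by every derivation of $\bQ((t))$ over $\bQ(t)$, using only the Leibniz rule and the fact that $\bQ[[t]]$ is Noetherian. No diagonals, residues or Puiseux series are needed.
\end{abstract}

\section*{Introduction}

Fix a finite group $G$ and a field $k$ of characteristic $p$ dividing $|G|$. All $kG$-modules below are finite-dimensional. Discarding the projective indecomposable summands of a module $M$ leaves its {\it core}, and Benson and Symonds \cite{bs} initiated the study of the numbers
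\begin{equation}\label{eq:cn}
  c_n^G(M):=\dim\core\left(M^{\otimes n}\right),\quad n\ge 0.
\end{equation}
They singled out a class of modules for which these are governed by a finite amount of data. Write $\Omega$ and $\Omega^{-1}$ for the syzygy and cosyzygy operators.

\begin{definition}[{\cite[Definition 14.1]{bs}}]\label{def:omega}
  $M$ is {\it $\Omega$-algebraic} if only finitely many $\Omega$-orbits of non-projective indecomposable modules contain a summand of some $M^{\otimes n}$, $n\ge 0$.
\end{definition}

If $N_1=k,N_2,\dots,N_s$ represent those orbits, there is a matrix $T=(\tau_{ij})$ over $\bN[x^{\pm 1}]$ with
\begin{equation}\label{eq:T}
  \core(M\otimes N_i)\cong\bigoplus_{j=1}^s\tau_{ij}(\Omega)N_j,\quad 1\le i\le s.
\end{equation}
Following Chirvasitu, Hudson and Upadhyay \cite{chu}, one calls $M$ {\it $\Omega^{+}$-algebraic} if the choices can be made so that $T$ has entries in $\bN[x]$, and {\it $\Omega^{-}$-algebraic} if they can be made so that it has entries in $\bN[x^{-1}]$. Our purpose is to reprove their main result \cite[Theorem 4.4, Corollary 4.5 and Theorem 4.6]{chu}, which appears below as Theorem~\ref{th:main} and Corollary~\ref{cor:twist}.

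\begin{theoremN}
  Let $M$ be an $\Omega$-algebraic $kG$-module.
  \begin{enumerate}[(a)]
  \item The series $\sum_n c_n^G(M)t^n$ is algebraic over $\bQ(t)$.
  \item If $M$ is $\Omega^+$- or $\Omega^-$-algebraic, then \eqref{eq:cn} is eventually linearly recursive.
  \item The sequence $(c_n^G(\Omega^{\ell}M))_n$ is eventually linearly recursive whenever $|\ell|$ is large enough.
  \end{enumerate}
\end{theoremN}

It was conjectured in \cite[Conjecture 14.2]{bs} that the series in (a) is always rational, but Meng \cite[Theorem 4.21]{meng} has shown that it need not be.

There are two earlier approaches to (a), and both extract the series from a rational function of two variables. The one in \cite{chu} shows that rationality of multi-sequences survives suitable Hadamard products, partial sums and passage to arithmetic progressions. It then invokes the theorem of P\'olya and Furstenberg that a rational series in two variables has an algebraic diagonal (\cite{fur}, \cite[Theorem 6.3.3]{enum2}). The one in \cite[Theorems 5.10 and 5.16]{meng} sums formal residues, using the roots of $\det(1-tT(x))$ that have positive order in the algebraic closure of $\bC((t))$. This is also how the diagonal theorem is usually proved (see \cite{bds}). It has the merit of producing formulas and degree bounds, which we do not pursue.

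Here we stay with series in one variable. The one we want is a component of $H_0$, where $(H_m)_{m\in\bZ}$ solves an infinite linear system
\begin{equation*}
  H_m=a_m+t\sum_{|i|\le d}T_iH_{m+i}.
\end{equation*}
The $T_i$ are the coefficients of $T$, and the vector $a_m$ lists the dimensions of the $\Omega^mN_j$. We never solve this system. Instead, we apply to it an arbitrary derivation $\partial$ of $\bQ((t))$ over $\bQ(t)$, and observe that
\begin{itemize}
\item the $t$-adic orders of the $\partial H_m$ have a common lower bound, because Noetherianity forces the $H_m$ to satisfy a recurrence over $\bQ[[t]]$;
\item any such bound can be raised by $1$, because $\partial$ kills $a_m$ and what remains is multiplied by $t$.
\end{itemize}
So $\partial H_0=0$ for every $\partial$, and this means that $H_0$ is algebraic.

Several ingredients are borrowed. The matrix $T$ comes from \cite[\S 14]{bs} and \cite{chu}. The recursiveness of $a_m$ is deduced from the finite generation of group cohomology as in \cite[\S 5.3]{ben2} and \cite[\S 3]{chu}; we include the argument. Detecting algebraicity by derivations is the classical mechanism behind the Jacobian criterion for finite polynomial systems \cite[Chapter VIII, \S 5]{lang}, which is applied to generating functions in \cite{bmj}, for instance. Finally, Lemma~\ref{le:rec} does the job that small roots do in the kernel method \cite{bmp}, or power series division in \cite{hk}. What appears to be new is differentiating the infinite system directly, with a chain condition supplying the only finiteness required.

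Section~\ref{se:rec} carries out this argument for abstract sequences. Section~\ref{se:syz} checks its hypothesis for syzygies, and recovers in passing the theorem of \cite{chu} on polynomials in $\Omega$. The main theorem is deduced in Section~\ref{se:omega}, and Section~\ref{se:ex} gives two illustrations.

\subsection*{Some notation}

\begin{itemize}
\item $\bN=\{0,1,2,\dots\}$, and $\bK$ is a field of characteristic zero. The main theorem needs only $\bK=\bQ$.
\item A sequence $(b_n)_{n\in\bN}$ in $\bK$ is {\it algebraic} if its {\it Hilbert series} $\sum_n b_nt^n$ is algebraic over $\bK(t)$.
\item The {\it order} $\ord v$ of $v\in\bK((t))^s$ is the least exponent of $t$ occurring in $v$, with $\ord 0=\infty$.
\item $\Omega^0N$ means $\core(N)$. For $P=\sum_m\mu_mx^m\in\bN[x^{\pm1}]$ we set $P(\Omega)N:=\bigoplus_m(\Omega^mN)^{\oplus\mu_m}$.
\end{itemize}

\section{Recursion and derivations}\label{se:rec}

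\subsection{Two-sided sequences}

Let $S$ be the shift, $(S{\bf a})_m=a_{m+1}$, on sequences indexed by $\bN$ or by $\bZ$.

\begin{definition}\label{def:rec}
  Consider sequences with values in a module over a commutative ring $A$.
  \begin{itemize}
  \item ${\bf a}=(a_m)_{m\in\bN}$ is {\it eventually linearly recursive} over $A$ if $q(S){\bf a}=0$ for some monic $q\in A[x]$.
  \item ${\bf a}=(a_m)_{m\in\bZ}$ is {\it birecursive} over $A$ if both $(a_m)_{m\in\bN}$ and $(a_{-m})_{m\in\bN}$ are eventually linearly recursive over $A$.
  \end{itemize}
  When no ring is named, $A=\bK$.
\end{definition}

Since $q$ can be multiplied by a power of $x$, it suffices that the recurrence hold for large $m$. Both notions are therefore unaffected by shifts and by changes to finitely many terms. Multiplying annihilating polynomials shows that they are preserved by linear combinations, and that they can be tested one component at a time. A sequence in $\bK$ is eventually linearly recursive if and only if its Hilbert series is rational, as one sees by clearing the denominator.

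A matrix $T=\sum_{|i|\le d}T_ix^i$ with $T_i\in M_s(\bK)$ acts on $\bZ$-indexed sequences of column vectors by
\begin{equation*}
  (T(S){\bf a})_m=\sum_{|i|\le d}T_ia_{m+i}.
\end{equation*}
This action commutes with every polynomial in $S$ that has scalar coefficients. The result we need is as follows.

\begin{theorem}\label{th:seq}
  Let ${\bf a}$ be a birecursive sequence in $\bK^s$, let $T\in M_s(\bK[x^{\pm1}])$, and put
  \begin{equation*}
    b_n:=(T(S)^n{\bf a})_0\in\bK^s,\quad n\in\bN.
  \end{equation*}
  \begin{enumerate}[(a)]
  \item Each component of $(b_n)_n$ is algebraic.
  \item If $T$ lies in $M_s(\bK[x])$ or in $M_s(\bK[x^{-1}])$, then $(b_n)_n$ is eventually linearly recursive.
  \end{enumerate}
\end{theorem}

For the proof, fix $d\ge 0$ as above and a monic $q\in\bK[x]$ of degree $e\ge 1$ with
\begin{equation}\label{eq:q}
  (q(S){\bf a})_m=0,\quad m\ge 0.
\end{equation}
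Note also that the setting is symmetric under the {\it reflection} $m\mapsto -m$, $x\mapsto x^{-1}$. We begin with the easier part.

\begin{proof}[Proof of Theorem~\ref{th:seq}(b)]
  By reflection we may assume that $T\in M_s(\bK[x])$. Then $T(S)$ also acts on $\bN$-indexed sequences in $\bK^s$, compatibly with restriction from $\bZ$ to $\bN$. Those killed by $q(S)$ form a space of dimension $se$, which contains $(a_m)_{m\in\bN}$ and is preserved by $T(S)$. By the Cayley--Hamilton theorem, the characteristic polynomial of $T(S)$ on that space gives a recurrence for $(b_n)_n$.
\end{proof}

\subsection{Algebraicity}

Define ${\bf H}=(H_m)_{m\in\bZ}$ by
\begin{equation*}
  H_m:=\sum_{n\ge0}(T(S)^n{\bf a})_m\,t^n\in\bK[[t]]^s.
\end{equation*}
Then $H_0=\sum_nb_nt^n$, and splitting off the term $n=0$ gives
\begin{equation}\label{eq:sys}
  {\bf H}={\bf a}+t\,T(S){\bf H}.
\end{equation}

\begin{lemma}\label{le:rec}
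  The sequence ${\bf H}$ is birecursive over $\bK[[t]]$.
\end{lemma}
\begin{proof}
  By reflection it is enough to treat $(H_m)_{m\in\bN}$. Put $r:=d+e$. The tuples
  \begin{equation*}
    (H_j,H_{j+1},\dots,H_{j+r-1}),\quad j=0,1,2,\dots
  \end{equation*}
  lie in the Noetherian $\bK[[t]]$-module $\bK[[t]]^{sr}$, so one of them is a linear combination of its predecessors. That is, there are $\ell\ge 1$ and $\beta_0,\dots,\beta_{\ell-1}\in\bK[[t]]$ such that
  \begin{equation}\label{eq:beta}
    H_{m+\ell}=\sum_{j=0}^{\ell-1}\beta_jH_{m+j}
  \end{equation}
  for $0\le m<r$. We claim that \eqref{eq:beta} then holds for all $m\ge0$.

  Let $\beta:=x^\ell-\sum_j\beta_jx^j$ and ${\bf g}:=\beta(S){\bf H}$, so that $g_0=\dots=g_{r-1}=0$. Apply $\beta(S)q(S)$ to \eqref{eq:sys}. By \eqref{eq:q}, the sequences $q(S){\bf g}$ and $t\,q(S)T(S){\bf g}$ agree at all non-negative indices. Since $q$ is monic, comparing them at the index $m-e$ gives
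  \begin{equation}\label{eq:span}
    g_m\in\spn_{\bK}\{g_{m-e},\dots,g_{m-1}\}+t\cdot\spn_{\bK}\{g_{m-r},\dots,g_{m+d}\},\quad m\ge r.
  \end{equation}
  Every index occurring here is non-negative.

  Suppose that the $g_m$, $m\ge 0$, are not all zero. Let $\nu$ be the least of their orders, and let $m\ge 0$ be the first index with $\ord g_m=\nu$. Then $m\ge r$, and everything on the right of \eqref{eq:span} has order greater than $\nu$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seq}(a)]
  Suppose that a component $y$ of $H_0$ is transcendental over $\bK(t)$. Then there is a derivation $\partial$ of the field $\bK((t))$ that vanishes on $\bK(t)$ and has $\partial y=1$. Indeed, complete $y$ to a transcendence basis over $\bK(t)$, take $\partial/\partial y$, and use the fact that derivations extend along separable algebraic extensions \cite[Chapter VIII, \S 5]{lang}. We let $\partial$ act on vectors componentwise. It need not be $t$-adically continuous, and we will apply it only to identities with finitely many terms.

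  Differentiating \eqref{eq:beta} gives
  \begin{equation*}
    \partial H_{m+\ell}=\sum_{j=0}^{\ell-1}\bigl(\beta_j\,\partial H_{m+j}+(\partial\beta_j)H_{m+j}\bigr),\quad m\ge0.
  \end{equation*}
  Choose an integer $\nu_0$ such that the finitely many elements $\partial\beta_j$ and $\partial H_j$, $0\le j<\ell$, have order at least $\nu_0$. As all $\beta_j$ and $H_m$ have non-negative order, induction gives $\ord\partial H_m\ge\nu_0$ for every $m\ge0$. By Lemma~\ref{le:rec} the same reasoning applies to $m\le0$. Hence the orders of the $\partial H_m$, $m\in\bZ$, have a least value $\nu$, which is finite because $\partial H_0\ne0$.

  On the other hand, differentiating \eqref{eq:sys} gives
  \begin{equation*}
    \partial H_m=t\sum_{|i|\le d}T_i\,\partial H_{m+i},\quad m\in\bZ.
  \end{equation*}
  So every $\partial H_m$ has order at least $\nu+1$, a contradiction.
\end{proof}

\subsection{Sequences of Laurent polynomials}

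The following reformulation is not needed for the main theorem. It corresponds to the convolution results of \cite[\S\S 1.2--1.3]{chu}.

\begin{corollary}\label{cor:conv}
  Let ${\bf f}$ be a birecursive sequence in $\bK$, and let $(P_n)_{n\in\bN}$ be a sequence in $\bK[x^{\pm1}]$ that is eventually linearly recursive over $\bK[x^{\pm1}]$. Then $n\mapsto(P_n(S){\bf f})_0$ is algebraic. It is eventually linearly recursive if the recurrence for $(P_n)_n$ can be taken over $\bK[x]$ or over $\bK[x^{-1}]$.
\end{corollary}
\begin{proof}
  Let $T$ be the $s\times s$ companion matrix of the recurrence, so that the columns $v_n$ with entries $P_n,\dots,P_{n+s-1}$ satisfy $v_{n+1}=Tv_n$. The sequence ${\bf a}:=v_0(S){\bf f}$ is birecursive and $T(S)^n{\bf a}=v_n(S){\bf f}$, so Theorem~\ref{th:seq} applies.
\end{proof}

\section{Invariants of syzygies}\label{se:syz}

We use the basic properties of $\Omega$ freely \cite[\S\S 1.5, 1.6 and 3.1]{ben1}. The module $\Omega^mV$ is additive in $V$, depends only on $\core(V)$, and has no non-zero projective summand. Moreover, for $m,\ell\in\bZ$,
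\begin{equation}\label{eq:omega}
  (\Omega^mV)^*\cong\Omega^{-m}(V^*)\quad\text{and}\quad\Omega^m(U\otimes\Omega^\ell V)\cong\Omega^{m+\ell}(U\otimes V).
\end{equation}

The one substantial outside result, used in \cite{chu} as well, is the Evens--Venkov theorem (\cite{evens}, \cite[\S 4.2]{ben2}): $H^*(G,k)$ is a finitely generated graded-commutative $k$-algebra, and $H^*(G,V)$ is a finitely generated module over it for every finite-dimensional $V$. By the Hilbert--Serre theorem such a graded module has a rational Hilbert series \cite[Proposition 5.3.1]{ben2}. Thus
\begin{equation}\label{eq:ev}
  (\dim H^m(G,V))_{m\in\bN}\ \text{ is eventually linearly recursive.}
\end{equation}

In this section $F$ is an additive functor from $kG$-modules to finite-dimensional vector spaces. We assume that $F$ is exact, or that $F=\Hom_G(L,-)$ with $L$ simple. The main theorem uses only the forgetful functor.

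\begin{proposition}\label{pr:syz}
  For every $kG$-module $N$, the sequence $f_m:=\dim F(\Omega^mN)$, $m\in\bZ$, is birecursive.
\end{proposition}
\begin{proof}
  For each $m\in\bZ$ there is an exact sequence
  \begin{equation*}
    0\to\Omega^{m+1}N\to Q_m\to\Omega^mN\to0
  \end{equation*}
  in which $Q_m$ is both the projective cover of $\Omega^mN$ and the injective hull of $\Omega^{m+1}N$.

  Let $Q$ be an indecomposable projective, with simple top $E$. The $Q_m$ with $m\ge0$ form a minimal projective resolution of $\core(N)$, so for $m\ge1$ the multiplicity of $Q$ in $Q_m$ is
  \begin{equation*}
    \frac{\dim\Hom_G(Q_m,E)}{\dim\End_G(E)}=\frac{\dim\Ext^m_{kG}(N,E)}{\dim\End_G(E)}=\frac{\dim H^m(G,N^*\otimes E)}{\dim\End_G(E)}.
  \end{equation*}
  This is eventually linearly recursive by \eqref{eq:ev}. So is the multiplicity of $Q$ in $Q_{-m}$, since it equals that of $Q^*$ in the projective cover $Q_{-m}^*$ of $\Omega^{m-1}(N^*)$. Summing over the finitely many $Q$ with weights $\dim F(Q)$, we find that $(\dim F(Q_m))_{m\in\bZ}$ is birecursive.

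  If $F$ is exact then $f_m+f_{m+1}=\dim F(Q_m)$, and it suffices to multiply the annihilating polynomial in each direction by $x+1$. If $F=\Hom_G(L,-)$ then $f_{m+1}=\dim F(Q_m)$, because a module has the same socle as its injective hull.
\end{proof}

This already recovers \cite[Theorems 3.8 and 3.9]{chu}.

\begin{corollary}\label{cor:poly}
  Let $N$ be a $kG$-module and $(P_n)_n$ a sequence in $\bN[x^{\pm1}]$ that is eventually linearly recursive over $\bK[x^{\pm1}]$. Then
  \begin{equation*}
    n\mapsto\dim F(P_n(\Omega)N)
  \end{equation*}
  is algebraic. It is eventually linearly recursive if the recurrence for $(P_n)_n$ can be taken over $\bK[x]$ or over $\bK[x^{-1}]$.
\end{corollary}
\begin{proof}
  The $n$th term is $(P_n(S){\bf f})_0$ for ${\bf f}$ as in Proposition~\ref{pr:syz}, so Corollary~\ref{cor:conv} applies. (Reading $\Omega^0N$ as $N$ instead of $\core(N)$ changes only $f_0$, and the same proof works.)
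\end{proof}

\section{Cores of tensor powers of Omega-algebraic modules}\label{se:omega}

Let $M$ be $\Omega$-algebraic, with orbit representatives $N_1=k,\dots,N_s$. We first recall why a matrix $T$ as in \eqref{eq:T} exists. Each $N_i$ has the form $\Omega^\ell V$ for a summand $V$ of some $M^{\otimes n}$. By \eqref{eq:omega}, $\core(M\otimes N_i)$ is then a summand of $\Omega^\ell(M^{\otimes(n+1)})$, and hence a direct sum of $\Omega$-translates of the $N_j$. If some $N_j$ is periodic then $T$ is not unique, but any choice will do: we use nothing about the $N_i$ beyond \eqref{eq:T} and $N_1=k$.

\begin{theorem}\label{th:main}
  If $M$ is $\Omega$-algebraic, then $\sum_nc_n^G(M)t^n$ is algebraic over $\bQ(t)$. If $M$ is $\Omega^+$- or $\Omega^-$-algebraic, then $(c_n^G(M))_n$ is eventually linearly recursive.
\end{theorem}
\begin{proof}
  For $n\in\bN$ define a $\bZ$-indexed sequence ${\bf a}^{(n)}$ in $\bQ^s$ by
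  \begin{equation*}
    a^{(n)}_m:=\Bigl(\dim\Omega^m\left(M^{\otimes n}\otimes N_i\right)\Bigr)_{1\le i\le s}.
  \end{equation*}
  By \eqref{eq:T} and \eqref{eq:omega},
  \begin{equation*}
    \Omega^m\left(M^{\otimes(n+1)}\otimes N_i\right)\cong\bigoplus_{j=1}^s\tau_{ij}(\Omega)\,\Omega^m\left(M^{\otimes n}\otimes N_j\right),
  \end{equation*}
  and taking dimensions gives ${\bf a}^{(n+1)}=T(S){\bf a}^{(n)}$. Since $N_1=k$, the number $c_n^G(M)$ is therefore the first component of $(T(S)^n{\bf a}^{(0)})_0$. The sequence ${\bf a}^{(0)}$ is birecursive by Proposition~\ref{pr:syz}, and the two claims are the two parts of Theorem~\ref{th:seq}.
\end{proof}

\begin{corollary}\label{cor:twist}
  If $M$ is $\Omega$-algebraic and $|\ell|$ is large enough, then $(c_n^G(\Omega^\ell M))_n$ is eventually linearly recursive.
\end{corollary}
\begin{proof}
  By \eqref{eq:omega}, the relation \eqref{eq:T} holds for $\Omega^\ell M$ with the same $N_i$ and the matrix $x^\ell T$. If all exponents in $T$ lie in $[-d,d]$, this matrix has entries in $\bN[x]$ for $\ell\ge d$ and in $\bN[x^{-1}]$ for $\ell\le-d$. The preceding proof then applies.
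\end{proof}

\begin{remark}
  Some cohomological input is unavoidable. If $G$ is a $p$-group and $M$ is the $\Omega^+$-algebraic module $\Omega k$, then $c_n^G(M)+c_{n+1}^G(M)=|G|\dim H^n(G,k)$. So for such $G$, Theorem~\ref{th:main} contains the case $V=k$ of \eqref{eq:ev}.
\end{remark}

\section{Examples}\label{se:ex}

Neither example is used above. The first exhibits the recurrence of Lemma~\ref{le:rec}. The second shows that the diagonal theorem, an input in \cite{chu}, is here a consequence.

\begin{enumerate}[(1)]
\item Let $G=\bZ/2\times\bZ/2$, $p=2$ and $M=\Omega k\oplus\Omega^{-1}k$. Then $s=1$, $T=x+x^{-1}$ and $\dim\Omega^mk=2|m|+1$, so \eqref{eq:sys} reads
  \begin{equation*}
    H_m=2|m|+1+t(H_{m-1}+H_{m+1}).
  \end{equation*}
  This determines the power series $H_m$ one coefficient at a time. Let $\xi\in t\,\bQ[[t]]$ satisfy $\xi=t(1+\xi^2)$, so that $1-2t\xi=\sqrt{1-4t^2}$. Substitution shows that
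  \begin{equation*}
    H_m=\frac1{1-2t}\left(2|m|+1+\frac{4t\,\xi^{|m|}}{\sqrt{1-4t^2}}\right).
  \end{equation*}
  The polynomial $(x-1)^2(x-\xi)$ thus gives a recurrence as in Lemma~\ref{le:rec}. The series $H_0=1+6t+12t^2+32t^3+\cdots$ is algebraic and irrational. This $M$ is one of the counterexamples in \cite[Theorem 4.21]{meng}.

\item Let $R=A/B=\sum_{i,j}\rho_{i,j}y^iz^j$, where $A,B\in\bK[y,z]$ and $B(0,0)=1$. Write
  \begin{equation*}
    R(tx,tx^{-1})=\sum_{n\ge0}P_n(x)t^n.
  \end{equation*}
  Clearing the denominator shows that $(P_n)_n$ is eventually linearly recursive over $\bK[x^{\pm1}]$. Take $f_0=1$ and $f_m=0$ for $m\ne0$, so that $(P_n(S){\bf f})_0$ is the constant term of $P_n$. By Corollary~\ref{cor:conv}, the series $\sum_i\rho_{i,i}t^{2i}$ is algebraic over $\bK(t)$, and hence over $\bK(t^2)$. In other words, the diagonal of $R$ is algebraic.
\end{enumerate}

\end{document}
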